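\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\p{\mathbb P}
\def\S{\mathcal S}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\veps{\varepsilon}
\def\vp{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\def\one{\mathbf 1}
\def\var{\mathrm{var}}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\HH{\mathcal H}
\def\EE{\mathcal E}
\newcommand{\fin}{\hfill$\square$\par\medskip}
\newcommand{\argu}[1]{\medskip\noindent\textbf{Argument of #1}\quad}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}\ }

\begin{document}

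\title{A necessary and sufficient condition for large deviations of two time-scale processes with infinitely many regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a small noise diffusion fully coupled to a fast jump process with bounded rates on a countably infinite space. We prove that the sample path large deviation principle holds for all systems whose rates are dominated, outside a finite set, by a given kernel if and only if the weight which that kernel gives to monotone paths decays superexponentially, uniformly over all orderings of the states. Ergodicity plays no part in this criterion: it admits transient chains, and when it is violated some strongly ergodic system has no large deviation principle at all. The proof rests on an exact formula for the largest possible gap between two principal eigenvalues of an infinite matrix. We also give a criterion for an individual strongly ergodic system, a local Laplace principle which survives when the full principle fails, and the large deviation principles for the two extreme ratios of the scales.
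\end{abstract}

\section{Introduction}

Let $\S=\{1,2,\ldots\}$ and let $\veps,\alpha>0$ be small. This work is about the large deviations of the slow component of a process $(X_t,Y_t)=(X_t^{\veps,\alpha},Y_t^{\veps,\alpha})$ in $\R^d\times\S$, where
\begin{equation}\label{o-1}
\d X_t=b(X_t,Y_t)\,\d t+\sqrt\veps\,\sigma(X_t,Y_t)\,\d W_t,\qquad X_0=x_0,
\end{equation}
and, for $j\ne i$ and $\delta\downarrow0$,
\begin{equation}\label{o-2}
\p(Y_{t+\delta}=j\mid Y_t=i,\ X_t=x)=\frac1\alpha q_{ij}(x)\delta+o(\delta).
\end{equation}
Here $W$ is a Brownian motion, and $Y_0$ has a law $\nu$ which does not depend on $\veps,\alpha$.

Such systems model molecular motors, gene networks and other slow motions in a rapidly switching environment; see \cite{BDG,FGC}. Their law of large numbers is the averaging principle. For infinite $\S$ it was proved by Mao and Shao \cite{MS} under ergodicity conditions on the frozen generators $Q(x)=(q_{ij}(x))$, and Sun and Xie \cite{SX} obtained optimal rates and normal deviations. Mao and Shao stressed that the infinity of $\S$ and the ratio $\veps/\alpha$ should both matter for the next question, the large deviation principle (LDP).

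We recall what is known about that question. For a finite chain which does not depend on the slow motion, see Freidlin and Wentzell \cite{FW} and Huang, Mandjes and Spreij \cite{HMS}. Fully coupled systems with finitely many regimes were treated by Faggionato, Gabrielli and Ribezzi Crivellari \cite{FGC} when $\sigma=0$, and by Budhiraja, Dupuis and Ganguly \cite{BDG} for general, possibly degenerate $\sigma$; see also Kraaij and Schlottke \cite{KS}.\footnote{The bibliography of \cite{SYZ} also lists a 2025 paper entitled \emph{Large deviation principle for two time-scale regime-switching processes}. We have not been able to consult it. It may overlap with the complementary Theorem \ref{thm-4} below.} The Hamiltonian in these results is the principal eigenvalue of the tilted fast generator. When the fast variable is not confined to a compact set, as in \cite{FK,Puh}, compactness is usually replaced by a Lyapunov condition of Donsker--Varadhan type \cite{DV3}, namely that $-Qg/g$ tends to infinity for some $g\ge1$. In the framework of \cite{MS} the jump rates are bounded. Then $-Qg/g$ is bounded above for every positive $g$, so this condition is never satisfied.

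The obstacle is a real one, even for a single Markov chain. A lower bound holds for every irreducible chain (de Acosta and Ney \cite{dAN}, Liu and Wu \cite{LW}). However, Baxter, Jain and Varadhan \cite{BJV} and Bryc and Dembo \cite{BD96} found chains without an LDP, Doeblin recurrent ones among them. There are positive results near the mean or for special functionals (Balaji and Meyn \cite{BM}, Kontoyiannis and Meyn \cite{KM}), and for special chains (Budhiraja and Dupuis \cite{BD03}). The monograph \cite{dA} gives a systematic account.

Our aim is to find the property of the transition rates which decides the matter. For a nonnegative matrix $\Gamma$ on $\S$ with bounded row sums, put
\begin{equation}\label{rho}
m_n(\Gamma)=\sup_{\prec}\ \sup_{i_0\in\S}\sum_{i_0\prec i_1\prec\cdots\prec i_n}\Gamma_{i_0i_1}\cdots\Gamma_{i_{n-1}i_n},\qquad \rho(\Gamma)=\lim_{n\to\infty}m_n(\Gamma)^{1/n},
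\end{equation}
where $\prec$ runs over all strict total orders of $\S$. Let $\veps/\alpha$ have a finite limit. We prove that \emph{the LDP with speed $1/\alpha$ holds for all systems whose rates are dominated by $\Gamma$ outside a finite set if and only if $\rho(\Gamma)=0$}. In the positive direction $\sigma$ may degenerate, individual rates may vanish for some $x$, and no recurrence is assumed. In the negative direction the counterexample is strongly ergodic, has additive noise, and starts from a deterministic point.

The reason is the following. An infinite matrix has two natural principal eigenvalues. One is the limit of the Perron roots of its finite sections, and it governs the lower bound. The other is the growth rate of its semigroup on bounded functions, and it governs the upper bound. We show that $\rho(\Gamma)$ is exactly the largest possible difference between them. For this we split an optimal probability flow into a circulation, which finite sections can detect, and an acyclic flow, which is monotone for some order. The nearest statement known to us belongs to max algebra, where M\"uller and Peperko \cite[Theorem 3.1]{MP} express the spectral radius through cycles and simple paths by erasing loops. For ordinary sums, simple paths do not give the right quantity; see Example \ref{exam}(2). For the analogous pair of eigenvalues of an elliptic operator, see Berestycki and Rossi \cite{BR}.

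Section \ref{sec-2} contains the statements and some examples. In Section \ref{sec-3} we construct supersolutions whose bounds do not depend on the number of states, which is the key step. The main results are proved in Section \ref{sec-4}.

\section{Statement of main results}\label{sec-2}

For a matrix $A$ indexed by $\S$, write $\|A\|=\sup_i\sum_j|A_{ij}|$. A \emph{kernel} is a nonnegative matrix with finite norm. A \emph{system} always means \eqref{o-1}, \eqref{o-2} under the following three conditions. They are the standing conditions of \cite{MS}, and they ensure existence and uniqueness of the solution.
\begin{itemize}
\item[(A1)] For all $x,y,i$, we have $|b(x,i)|+\|\sigma(x,i)\|\le K_2$ and
\[|b(x,i)-b(y,i)|+\|\sigma(x,i)-\sigma(y,i)\|\le K_1|x-y|.\]
\item[(A2)] Every $Q(x)$ is conservative and irreducible. The matrix $\wh Q$ with zero diagonal and off-diagonal entries $\sup_xq_{ij}(x)$ satisfies $\kappa:=\|\wh Q\|<\infty$.
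\item[(A3)] For all $x,y,i$, we have $\sum_{j\ne i}|q_{ij}(x)-q_{ij}(y)|\le K_3|x-y|$.
\end{itemize}

Call $A$ a \emph{Metzler matrix} if $\|A\|<\infty$ and $A_{ij}\ge0$ for $i\ne j$. For a finite $D\subset\S$, let $A_D$ be the restriction of $A$ to $D\times D$, and let $\lambda(A_D)$ be its largest real eigenvalue. The two principal eigenvalues of $A$ are
\[
\lambda(A)=\sup_{D\text{ finite}}\lambda(A_D),\qquad \bar\lambda(A)=\lim_{t\to\infty}\frac1t\log\|\e^{tA}\|.
\]
With $\Gamma^\prec_{ij}=\Gamma_{ij}\one_{\{i\prec j\}}$ we have $m_n(\Gamma)=\sup_\prec\|(\Gamma^\prec)^n\|$. This sequence is submultiplicative, so the limit in \eqref{rho} exists and $\rho(\Gamma)^n\le m_n(\Gamma)\le\|\Gamma\|^n$.

\begin{prop}\label{prop-1}
For every kernel $\Gamma$,
\[
\max\big\{\bar\lambda(A)-\lambda(A):\ A\text{ is Metzler and }A_{ij}\le\Gamma_{ij}\text{ for }i\ne j\big\}=\rho(\Gamma).
\]
\end{prop}

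Fix $T>0$ and an arbitrary sequence $(\veps,\alpha)\to(0,0)$, along which all limits are taken. Every LDP refers to the laws of $X$ in $C([0,T];\R^d)$, with the uniform norm $\|\cdot\|_\infty$. The action of a Hamiltonian $\HH$ is
\[
I_\HH(\vp)=\int_0^T\sup_{p\in\R^d}\big\{\la p,\dot\vp_t\ra-\HH(\vp_t,p)\big\}\,\d t
\]
if $\vp$ is absolutely continuous with $\vp_0=x_0$, and $I_\HH(\vp)=\infty$ otherwise. In the first three theorems we assume that
\begin{equation}\label{crit}
\veps/\alpha\to\gamma\in[0,\infty).
\end{equation}
We identify functions on $\S$ with diagonal matrices and put
\begin{equation}\label{V}
V_{x,p}(i)=\la b(x,i),p\ra+\frac\gamma2|\sigma(x,i)^*p|^2,
\end{equation}
\[
H(x,p)=\lambda\big(Q(x)+V_{x,p}\big),\qquad \bar H(x,p)=\bar\lambda\big(Q(x)+V_{x,p}\big).
\]
A system is \emph{dominated by} $\Gamma$ if there is a finite set $D$ such that $q_{ij}(x)\le\Gamma_{ij}$ for all $x$ and all distinct $i,j\notin D$. Our main result is the following.

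\begin{thm}\label{thm-1}
Assume \eqref{crit}. For a kernel $\Gamma$, the following are equivalent.
\begin{itemize}
\item[$\mathrm{(i)}$] $\rho(\Gamma)=0$.
\item[$\mathrm{(ii)}$] Every system dominated by $\Gamma$, in any dimension and for any $x_0$ and $\nu$, satisfies the LDP with speed $1/\alpha$ and good rate function $I_H$.
\item[$\mathrm{(iii)}$] Every system dominated by $\Gamma$ satisfies the LDP with speed $1/\alpha$ and some rate function.
\end{itemize}
If $\rho(\Gamma)>0$, the system violating $\mathrm{(iii)}$ can be chosen with $d=2$, $\sigma$ the identity matrix, $(X_0,Y_0)=(0,1)$, and satisfying the strong ergodicity condition $\mathrm{(A4)}$ below.
\end{thm}

In particular, (A1)--(A3) and $\rho(\wh Q)=0$ imply the LDP. We turn to what can be said about an individual system when $\rho(\wh Q)>0$. Let $P^x_t=\e^{tQ(x)}$. The next two conditions include the existence of an invariant law $\pi^x$ for $P^x_t$.
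\begin{itemize}
\item[(A4)] There are $c_1,\lambda_1>0$ with $\|P^x_t(i,\cdot)-\pi^x\|_\var\le c_1\e^{-\lambda_1t}$ for all $x,i,t$.
\item[(A5)] There are $\theta:\S\to[1,\infty)$ and $c_2,c_3>0$ such that, for all $x,i$,
\[
\int_0^\infty\|P_t^x(i,\cdot)-\pi^x\|_\var\,\d t\le\theta(i),\qquad Q(x)\theta(i)\le-c_2\theta(i)+c_3.
\]
\end{itemize}
The hypotheses of either averaging theorem in \cite{MS} imply (A5); under (A4) one takes $\theta$ constant. We shall also use a multiplicative form of (A3). It holds, for instance, if the rates which are not identically zero have a common positive lower bound, as in \cite{BDG}.
\begin{itemize}
\item[(A6)] There is $K_4>0$ with $q_{ij}(y)\le\e^{K_4|x-y|}q_{ij}(x)$ for all $x,y$ and $i\ne j$.
\end{itemize}

\begin{thm}\label{thm-2}
Assume \eqref{crit}, $\mathrm{(A1)}$--$\mathrm{(A4)}$ and $\mathrm{(A6)}$. An LDP with speed $1/\alpha$ holds for every $x_0$ and every $\nu$ if and only if $\bar H=H$. In that case the rate function is $I_H$. Condition $\mathrm{(A4)}$ is not needed for the sufficiency.
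\end{thm}

Even when the LDP fails, the action $I_H$ gives the right answer for all sufficiently flat test functionals. For additive functionals of a single chain, a result of this type is in \cite{KM}.

\begin{thm}\label{thm-3}
Assume \eqref{crit}, $\mathrm{(A1)}$--$\mathrm{(A3)}$, $\mathrm{(A5)}$, $\mathrm{(A6)}$ and $\nu(\theta)<\infty$. There is $\ell_0>0$ such that, for every bounded $\Psi:C([0,T];\R^d)\to\R$ with Lipschitz constant at most $\ell_0$,
\[
\lim\alpha\log\E\,\e^{-\Psi(X)/\alpha}=-\inf_\vp\{\Psi(\vp)+I_H(\vp)\}.
\]
\end{thm}

At speed $1/\veps$ the obstruction disappears when the two scales separate.

\begin{thm}\label{thm-4}
Assume $\mathrm{(A1)}$--$\mathrm{(A3)}$.
\begin{itemize}
\item[$\mathrm{(i)}$] If $\veps/\alpha\to0$, the LDP holds with speed $1/\veps$ and good rate function $I_{H_0}$, where
\[H_0(x,p)=\sup_{i\in\S}\Big\{\la b(x,i),p\ra+\frac12|\sigma(x,i)^*p|^2\Big\}.\]
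\item[$\mathrm{(ii)}$] Let $\veps/\alpha\to\infty$. Assume $\mathrm{(A5)}$, $\nu(\theta)<\infty$, and that $\bar a(x)=\sum_i\pi^x_i(\sigma\sigma^*)(x,i)$ is invertible for every $x$. Put $\bar b(x)=\sum_i\pi_i^xb(x,i)$. Then the LDP holds with speed $1/\veps$ and good rate function $I_{H_\infty}$, where $H_\infty(x,p)=\la\bar b(x),p\ra+\frac12\la\bar a(x)p,p\ra$.
\end{itemize}
\end{thm}

\begin{rem}\rm
Suppose that $\veps/\alpha$ converges in $[0,\infty]$. By Theorems \ref{thm-1} and \ref{thm-4}, all strongly ergodic systems with nondegenerate noise satisfy an LDP with speed $1/\veps$ if and only if the limit is $0$ or $\infty$. Note that the necessity statements concern a class of systems (Theorem \ref{thm-1}) or all initial laws (Theorem \ref{thm-2}). They do not exclude an LDP for one particular system with $\bar H\ne H$ and one particular initial state.
\end{rem}

\begin{exam}\label{exam}\rm
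\begin{enumerate}
\item[(1)] If $\sup_{i>n}\sum_{j>n}\Gamma_{ij}\to0$, then $\rho(\Gamma)=0$. This covers rates with $q_{ij}(x)\le a_j$ and $\sum_ja_j<\infty$, and rates for which $\sum_j\wh Q_{ij}\to0$ as $i\to\infty$.
\item[(2)] Divide $\S$ into finite sets $S_k$ with $|S_k|\to\infty$. Let $\Gamma_{ij}=1/|S_k|$ for $i,j\in S_k$, and $\Gamma_{ij}=0$ otherwise. Then $\rho(\Gamma)=0$. Yet no power of $\Gamma$ is compact, and the analogue of $m_n$ for self-avoiding paths equals $1$ for all $n$.
\item[(3)] For a birth--death kernel with birth rates $b_i$ and death rates $a_i$,
\[
\rho=\lim_{n\to\infty}\ \sup_i\ \max\{b_i\cdots b_{i+n-1},\ a_{i+1}\cdots a_{i+n}\}^{1/n}.
\]
So the transient chain with $b_i=2/i$, $a_i=1/i$ gives the LDP for all $b$ and $\sigma$.
\item[(4)] One of the strongly ergodic examples of \cite{MS} has $d=1$, $q_{i,i+1}(x)=2+\sin x$ for $i\ge1$, and $q_{i1}(x)=2-\sin x$ for $i\ge2$. It satisfies (A4) and (A6), and $\rho(\wh Q)>0$. If $b(x,i)$ and $\sigma(x,i)$ converge as $i\to\infty$ for each $x$, then $\bar H=H$. Now take $\sigma=1$ and $b(x,i)=\one_E(i)$, where $E$ contains arbitrarily long intervals but at most half of each set $\{1,\ldots,n\}$. Then $\bar H\ne H$. In particular, the restriction on $\Psi$ in Theorem \ref{thm-3} cannot be removed.
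\end{enumerate}
\end{exam}

\section{Construction of bounded supersolutions}\label{sec-3}

We first collect some standard facts; see \cite{Sen} for the background. For a finite Metzler matrix, $\lambda(A)$ increases with the entries and with the index set. If $Ag\le zg$ for some $g>0$, then $\lambda(A)\le z$; we call such a $g$ a \emph{supersolution}. If $z>\lambda(A)$, then $(z-A)^{-1}=\int_0^\infty\e^{-zt}\e^{tA}\d t\ge0$.

For a Metzler matrix on $\S$ we have $\e^{tA_D}\uparrow\e^{tA}$ as $D\uparrow\S$. Together with submultiplicativity, this gives
\begin{equation}\label{basic}
\lambda(A)\le\bar\lambda(A),\qquad \e^{tA}(i,i)\le\e^{t\lambda(A)},\qquad \|\e^{tA}\|\ge\e^{t\bar\lambda(A)}.
\end{equation}
A supersolution satisfies $\e^{tA}g\le\e^{zt}g$. Hence $\bar\lambda(A)\le z$ if $g$ is bounded above and away from zero. Conversely, for $z>\bar\lambda(A)$ the function $g=\int_0^\infty\e^{-zt}\e^{tA}\one\,\d t$ is a supersolution with these two properties.

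\begin{lem}[Key lemma]\label{key}
Let $\Gamma$ be a kernel and $z>\rho(\Gamma)$. There is a constant $C_z$, depending only on $\Gamma$ and $z$, with the following property. If $D$ is a finite subset of $\S$ or $D=\S$, and $A$ is a Metzler matrix on $D$ with $A_{ij}\le\Gamma_{ij}$ for $i\ne j$, then there is $g:D\to[1,C_z]$ such that
\[
Ag\le(\lambda(A)+z)g.
\]
\end{lem}

It will be important that $C_z$ depends neither on $D$ nor on the diagonal of $A$.

The argument uses the Donsker--Varadhan formula \cite{DV}, written in terms of flows as in \cite{BFG}. A \emph{flow} on a finite set $D$ is a family $F_{ij}\ge0$ indexed by distinct $i,j\in D$. It is a \emph{circulation} if $\sum_jF_{ij}=\sum_jF_{ji}$ for each $i$. Let $\phi(s,a)=s\log(s/a)-s$, with $\phi(0,a)=0$ and $\phi(s,0)=\infty$ for $s>0$. This function is jointly convex and lower semicontinuous, and
\begin{equation}\label{young}
\phi(s,a)\ge s\log y-ay\qquad\text{for all }y>0.
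\end{equation}
For a Metzler matrix $A$, a measure $\mu$ and a flow $F$ on $D$, put
\[
\EE_A(\mu,F)=\sum_{i\ne j}\phi(F_{ij},\mu_iA_{ij})-\sum_i\mu_iA_{ii}.
\]
The formula says that
\begin{equation}\label{DV}
\EE_A(\mu,F)\ge-\lambda(A)\mu(D)\qquad\text{for every circulation }F,
\end{equation}
with equality for some probability $\mu$ and some circulation $F$. To check the inequality, take $z>\lambda(A)$ and $g=(z-A)^{-1}\one$, and apply \eqref{young} with $y=g_j/g_i$. The logarithms cancel because $F$ is a circulation, which leaves $\EE_A(\mu,F)\ge-z\mu(D)$. For equality, take an irreducible diagonal block with Perron root $\lambda(A)$, and its positive left and right eigenvectors $l,r$ with $\sum_il_ir_i=1$. Set $\mu_i=l_ir_i$ and $F_{ij}=l_iA_{ij}r_j$ on that block.

\argu{Lemma \ref{key}}
Let $D$ be finite first. Subtracting a constant, we may assume that $\lambda(A)=0$. Then $A_{ii}\le0$ for all $i$. Fix $z'\in(\rho(\Gamma),z)$ and put $f=(z-A)^{-1}\one>0$. We claim that
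\begin{equation}\label{res}
\max_Df\le\frac{M}{z-z'},\qquad\text{where } M=\sum_{n\ge0}(z')^{-n}m_n(\Gamma)<\infty .
\end{equation}

\step1 We represent $\log f$ by a flow. Fix $o\in D$ and define
\[
\xi_i=\frac{(z-A)^{-1}(o,i)}{f_o},\qquad \mu_i=\xi_if_i,\qquad m=\mu(D),\qquad F_{ij}=\xi_iA_{ij}f_j .
\]
Then $\xi$ is a probability. The equations $(z-A)f=\one$ and $\xi(z-A)=\delta_o/f_o$ give
\[
\sum_{j\ne i}F_{ij}=\mu_i(z-A_{ii})-\xi_i,\qquad \sum_{j\ne i}F_{ji}=\mu_i(z-A_{ii})-\delta_{oi}.
\]
Consequently $\sum_{i\ne j}F_{ij}=zm-\sum_i\mu_iA_{ii}-1$, and for every function $u$ on $D$,
\begin{equation}\label{div}
\sum_{i\ne j}F_{ij}(u_j-u_i)=\xi(u)-u_o .
\end{equation}
Since $F_{ij}=\mu_iA_{ij}f_j/f_i$, we may apply \eqref{div} with $u=\log f$, and then Jensen's inequality, to get
\begin{equation}\label{up}
\EE_A(\mu,F)=\xi(\log f)-\log f_o-zm+1\le\log m-\log f_o-zm+1 .
\end{equation}

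\step2 We split the flow. While the support of $F$ contains a directed cycle, subtract from all edges of that cycle the smallest of their values. After finitely many operations we obtain $F=F^c+F^a$, where $F^c$ is a circulation and the support of the flow $F^a$ has no directed cycle. So there is a total order $\prec$ of $\S$ such that $F^a_{ij}>0$ only if $i\prec j$. Moreover, $F^a$ also satisfies \eqref{div}.

The function $\phi(\cdot,a)$ is convex and vanishes at $0$, so it is superadditive. By \eqref{DV},
\[
\EE_A(\mu,F)\ge\EE_A(\mu,F^c)+\sum_{i\prec j}\phi(F^a_{ij},\mu_iA_{ij})\ge\sum_{i\prec j}\phi(F^a_{ij},\mu_iA_{ij}).
\]
Let $k=\sum_{n\ge0}(z')^{-n}(\Gamma^\prec)^n\one$. Then $1\le k\le M$ and $\Gamma^\prec k\le z'k$. Use \eqref{young} with $y=k_j/k_i$, and \eqref{div} for $F^a$ with $u=\log k$. This yields
\[
\EE_A(\mu,F)\ge\xi(\log k)-\log k_o-\sum_i\mu_i\frac{(\Gamma^\prec k)_i}{k_i}\ge-\log M-z'm .
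\]
Comparing with \eqref{up}, we find
\[
\log f_o\le\log M+\log m-(z-z')m+1\le\log M-\log(z-z'),
\]
which is \eqref{res}.

\step3 Put $g=\one+\|\Gamma\|f$. Since $A\one\le\|\Gamma\|$ and $Af=zf-\one$, we have $Ag\le zg$. This proves the lemma for finite $D$, with $C_z=1+\|\Gamma\|M/(z-z')$. For $D=\S$, take the functions $g$ belonging to the sections $A_{\{1,\ldots,n\}}$, extract a pointwise convergent subsequence, and apply Fatou's lemma. \fin

The lemma also controls the cost of prescribing the occupation measure of the fast process. Let $\Phi(s,a)=\phi(s,a)+a\ge0$. For a probability $\mu$ carried by a finite set $D$, define
\[
J^D_x(\mu)=\inf_F\EE_{Q(x)_D}(\mu,F)=\inf_F\sum_{i,j\in\S,\ i\ne j}\Phi\big(F_{ij},\mu_iq_{ij}(x)\big),\qquad J_x(\mu)=\inf_DJ_x^D(\mu),
\]
where $F$ runs over the circulations on $D$, extended by zero. Both functions are convex in $\mu$, and $J^D_x$ is lower semicontinuous. The choice $F=0$ shows that $0\le J_x\le\kappa$. By \eqref{DV},
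\begin{equation}\label{dual}
\lambda(Q(x)_D+V)=\max_\mu\{\mu(V)-J_x^D(\mu)\},\qquad H(x,p)=\sup_\mu\{\mu(V_{x,p})-J_x(\mu)\},
\end{equation}
the last supremum being over all finitely supported probabilities.

\begin{cor}\label{cor-1}
Assume $\rho(\wh Q)=0$ or $\mathrm{(A6)}$. Then there is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that
\begin{equation}\label{equi}
|J_x(\mu)-J_y(\mu)|\le\omega(|x-y|)\qquad\text{for all }x,y,\mu .
\end{equation}
In particular, $H$ is continuous. Under $\mathrm{(A6)}$, for $s\in(0,1]$ and $K_4|x-y|\le s$,
\begin{equation}\label{ratio}
J_y(\mu)\le(1+s)J_x(\mu)+2\kappa K_4^2|x-y|^2/s .
\end{equation}
\end{cor}

\argu{Corollary \ref{cor-1}}
Let $\rho(\wh Q)=0$ and $z>0$. Given a finite $D$ and any $V:D\to\R$, apply Lemma \ref{key} to $Q(x)_D+V$. By (A3), the resulting $g$ satisfies $(Q(y)_D-Q(x)_D)g\le2K_3C_z|x-y|g$. Hence
\[
\lambda(Q(y)_D+V)\le\lambda(Q(x)_D+V)+z+2K_3C_z|x-y| .
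\]
By \eqref{dual} and convex duality, $J^D_x$ is the Legendre transform of $V\mapsto\lambda(Q(x)_D+V)$. So \eqref{equi} holds with $\omega(r)=\inf_{z>0}(z+2K_3C_zr)$.

Under (A6), write $q_{ij}(y)=\e^tq_{ij}(x)$ with $|t|\le K_4|x-y|\le s$. We have $\Phi(F,a\e^t)=\Phi(F,a)-tF+a(\e^t-1)$, and \eqref{young} gives $-tF\le s\Phi(F,a)+sa(\e^{-t/s}-1)$. Since $\e^u-1-u\le u^2$ for $|u|\le1$, it follows that $\Phi(F,a\e^t)\le(1+s)\Phi(F,a)+2at^2/s$. Summation proves \eqref{ratio}. Taking $s=K_4|x-y|$ and using $J\le\kappa$, we get \eqref{equi} with $\omega(r)=3\kappa K_4r$. \fin

The next lemma provides the matrices for which Lemma \ref{key} is sharp.

\begin{lem}\label{blocks}
$\mathrm{(i)}$ If two kernels satisfy $\Gamma'_{ij}\le\Gamma_{ij}$ for all distinct $i,j$ outside a finite set $D$, then $\rho(\Gamma')\le\rho(\Gamma)$.

$\mathrm{(ii)}$ If $\rho(\Gamma)>0$, there is a kernel $N\le\Gamma$ with $\bar\lambda(N)\ge\rho(\Gamma)$ which is a direct sum of nilpotent blocks carried by disjoint finite subsets of $\S\setminus\{1\}$.
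\end{lem}

\argu{Lemma \ref{blocks}}
(i) A monotone path visits each state at most once, so at most $2|D|$ of its steps have an endpoint in $D$. For a path of length $n$, there are at most $(n+1)^{2|D|}$ choices for the positions of these steps. The other steps form at most $2|D|+1$ monotone stretches, whose weights are dominated by $\Gamma$. If $z>\rho(\Gamma)$, then $m_k(\Gamma)\le Cz^k$ for all $k$. Therefore $m_n(\Gamma')\le C'(n+1)^{2|D|}z^n$.

(ii) Write $\rho=\rho(\Gamma)$. By (i), deleting finitely many rows and columns does not change $\rho$. Since $m_n\ge\rho^n$, we can choose inductively disjoint finite sets $S_n\not\ni1$ and orders $\prec_n$ such that the restriction $N_n$ of $\Gamma^{\prec_n}$ to $S_n$ satisfies $\|N_n^n\|\ge\rho^n/2$. Let $N$ be the direct sum of the $N_n$, extended by zero. Then $\|\e^{nN/\rho}\|\ge n^n/(2\,n!)$, and Stirling's formula gives $\bar\lambda(N)\ge\rho$. \fin

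We finish with two observations about $A=Q(x)+V_{x,p}$. First, supersolutions persist when $x$ moves. Let $Ag\le zg$, and suppose either that $g$ is bounded above and away from zero, or that $g>0$ and (A6) holds. Then there is a constant $C$ such that
\begin{equation}\label{pert}
(Q(y)+V_{y,p})g\le(z+C|x-y|)g\qquad\text{for }|x-y|\le1 .
\end{equation}
In the first case this follows from (A1) and (A3). In the second, use also (A6) and the bound $\sum_{j\ne i}q_{ij}(x)g_j\le(z-A_{ii})g_i$.

Second, for $z>\lambda(A)$ consider the Green function $G(i)=\int_0^\infty\e^{-zt}\e^{tA}(i,1)\,\d t$. It is positive and finite, by \eqref{basic} and irreducibility. It is the increasing limit of the functions $G_D=(z-A_D)^{-1}\one_{\{1\}}$, so
\begin{equation}\label{green}
AG=zG-\one_{\{1\}} .
\end{equation}
If $U>0$ and $AU\le zU$ on $\S\setminus\{1\}$, then $G\le G(1)U/U(1)$. Indeed, $v=G_D(1)U/U(1)-G_D$ vanishes at $1$ and satisfies $(z-A_{D\setminus\{1\}})v\ge0$, so $v\ge0$ on $D$. Under (A4) we also have $\inf G>0$. This is because $\e^{tA}\ge\e^{-t\|V_{x,p}\|}P_t^x$, and $P_t^x(i,1)\ge\pi_1^x/2$ for all $i$ once $t$ is large.

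\section{Arguments of the main results}\label{sec-4}

\argu{Proposition \ref{prop-1}}
Lemma \ref{key} and \eqref{basic} give $0\le\bar\lambda(A)-\lambda(A)\le\rho(\Gamma)$. If $\rho(\Gamma)>0$, the maximum is attained by the matrix $N$ of Lemma \ref{blocks}, since its finite sections are nilpotent and so $\lambda(N)=0$. \fin

To treat all theorems together, we write the speed as $1/h$. Thus $h=\alpha$ for Theorems \ref{thm-1}--\ref{thm-3}, and $h=\veps$ for Theorem \ref{thm-4}. In every case $V_{x,p}$ is given by \eqref{V} with $\gamma=\lim\veps/h$, and we put $\beta=\lim h/\alpha\in\{0,1,\infty\}$.

The drift of $X$ is bounded. Each coordinate of its martingale part is a Brownian motion run with a clock of rate at most $K_2^2\veps=O(h)$. The usual estimate of the Brownian modulus of continuity therefore shows that $X$ is exponentially tight at speed $1/h$. Define the lower semicontinuous function
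\[
\wh I(\vp)=-\lim_{\delta\downarrow0}\limsup h\log\p(\|X-\vp\|_\infty<\delta).
\]
By \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}, the LDP with good rate function $I$ follows once we know that $\wh I\ge I$ and that
\begin{equation}\label{LB}
\liminf h\log\p(\|X-\vp\|_\infty<\delta)\ge-I(\vp)\qquad\text{for all }\vp\text{ and }\delta>0 .
\end{equation}

The bound on $\wh I$ comes from the perturbed test function method; compare \cite{FK}. Let
\[
L^\HH_R(x,v)=\sup_{|p|\le R}\{\la p,v\ra-\HH(x,p)\}.
\]

\begin{lem}\label{upper}
Let $\wh I(\vp)<\infty$. Then $\vp_0=x_0$, $\vp$ is absolutely continuous, and $\|\vp-x_0\|_\infty\le\wh I(\vp)+C_0$, with $C_0$ independent of $\vp$.

Further, let $\HH$ be continuous, let $R>0$, and let $w=w^{\veps,\alpha}\ge1$ be functions on $\S$ with $\nu(w)$ bounded. Suppose that for all $x\in\vp([0,T])$, $|p|\le R$ and $z>\HH(x,p)$, there are $r,C>0$ and functions $g=g^{\veps,\alpha}$ such that eventually
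\begin{equation}\label{super}
C^{-1}w\le g\le Cw,\qquad\Big(\frac h\alpha Q(y)+V_{y,p}\Big)g\le zg\quad\text{for }|y-x|\le r .
\end{equation}
Then $\wh I(\vp)\ge\int_0^TL^\HH_R(\vp_t,\dot\vp_t)\,\d t$. If the hypothesis holds for every $R$, then $\wh I(\vp)\ge I_\HH(\vp)$.
\end{lem}

\argu{Lemma \ref{upper}}
Let $\eta>0$. Under \eqref{super}, It\^o's formula shows that eventually the positive process
\begin{equation}\label{mart}
g(Y_t)\exp\Big\{\frac1h\big[\la p,X_t-X_s\ra-(z+\eta)(t-s)\big]\Big\},\qquad t\ge s,
\end{equation}
stopped when $|X_t-x|\ge r$, is a local supermartingale. The term $\eta$ absorbs the difference $\veps/h-\gamma$. By Fatou's lemma, its conditional expectation at time $s$ is at most $g(Y_s)$.

Let $p_t$ be a step function with $|p_t|\le R$. By compactness there is a partition $0=t_0<\cdots<t_n=T$ with the following properties. On $[t_{k-1},t_k)$, the function $p_t$ equals a constant $p^k$. There are $x^k$ and $r_k$ such that \eqref{super} holds for $(x^k,p^k)$, with radius $r_k$ and $z=\HH(x^k,p^k)+\eta$. Finally, $|\vp_t-x^k|\le r_k/2$ and $\HH(x^k,p^k)\le\HH(\vp_t,p^k)+\eta$ on that interval.

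Let $\delta<\min_kr_k/2$. Apply \eqref{mart} on the intervals successively, beginning with the last. Passing from one function $g$ to the next costs only a constant factor, since both are comparable to $w$. We obtain
\[
\E\Big[\exp\Big\{\frac1h\Big(\int_0^T\!\la p_t,\d X_t\ra-\int_0^T\!\HH(\vp_t,p_t)\,\d t-3\eta T\Big)\Big\};\ \|X-\vp\|_\infty<\delta\Big]\le C'\nu(w).
\]
On this event, $\int\la p,\d X\ra$ and $\int\la p,\d\vp\ra$ differ by at most $2nR\delta$. Letting $h\to0$, then $\delta\to0$, then $\eta\to0$, we get
\begin{equation}\label{step}
\wh I(\vp)\ge\int_0^T\la p_t,\d\vp_t\ra-\int_0^T\HH(\vp_t,p_t)\,\d t .
\end{equation}

The hypothesis always holds for $\HH=K_2|p|+\gamma K_2^2|p|^2/2$, with $g=w=1$. For disjoint intervals $[s_l,t_l]$ and any $R$, inequality \eqref{step} then gives
\[
R\sum_l|\vp_{t_l}-\vp_{s_l}|\le\wh I(\vp)+\big(K_2R+\gamma K_2^2R^2/2\big)\sum_l(t_l-s_l).
\]
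Clearly $\vp_0=x_0$, and the first assertion follows. Since $\dot\vp$ is integrable, \eqref{step} extends by dominated convergence to all measurable $p$ with $|p_t|\le R$. Optimizing over $p$, and then letting $R\uparrow\infty$, gives the other assertions. \fin

We turn to the lower bound. In the next three lemmas we assume that
\begin{equation}\label{case}
\text{either $\beta=1$ and \eqref{equi} holds, or $\beta=0$.}
\end{equation}
Write $H_1=H$, and put $\omega=0$ if $\beta=0$. We freeze the slow variable on short intervals, as in \cite[Chapter 7]{FW}. Since $\sigma$ may degenerate, we approximate controls and not trajectories, as in \cite{BDG}.

A \emph{control} is a pair $c=(\mu,u)$, where $\mu$ is a finitely supported probability on $\S$ and $u$ is a finitely supported function on $\S$ with values in the state space of $W$. Its velocity and its cost are
\[
B(x,c)=\sum_i\mu_i\big(b(x,i)+\sqrt\gamma\,\sigma(x,i)u_i\big),\qquad \Lambda(x,c)=\frac12\mu(|u|^2)+\beta J_x(\mu).
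\]
By \eqref{dual} when $\beta=1$, and directly when $\beta=0$,
\begin{equation}\label{Hc}
H_\beta(x,p)=\sup_c\{\la p,B(x,c)\ra-\Lambda(x,c)\}.
\end{equation}
A \emph{step control} is a family $(c_t)_{t\le T}$ which is constant on each interval of a finite partition. If $\int_0^T\Lambda(\vp_t,c_t)\d t\le a$ for some path $\vp$, the Cauchy--Schwarz inequality shows that the Lipschitz constant $\ell_t$ of $B(\cdot,c_t)$ satisfies
\begin{equation}\label{lip}
\int_0^T\ell_t\,\d t\le K_1\big(T+\sqrt{2\gamma Ta}\,\big).
\end{equation}

\begin{lem}\label{select}
For an absolutely continuous $\vp$ and $R,\eta>0$, there is a step control with
\[
\int_0^T\big\{\Lambda(\vp_t,c_t)+R|\dot\vp_t-B(\vp_t,c_t)|\big\}\d t\le\int_0^TL_R^{H_\beta}(\vp_t,\dot\vp_t)\,\d t+\eta .
\]
\end{lem}

\argu{Lemma \ref{select}}
In the variables $(\mu_i,\mu_iu_i)$, the velocity is linear and the cost is convex. Hence $v\mapsto\inf_c\{\Lambda(x,c)+R|v-B(x,c)|\}$ is finite and convex. By \eqref{Hc}, its Legendre transform is $H_\beta(x,p)$ for $|p|\le R$ and $\infty$ otherwise. So this function equals $L_R^{H_\beta}(x,\cdot)$.

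Being bounded and convex, $J_x$ is continuous on the set of probabilities with a given finite support. The infimum may therefore be restricted to controls with rational entries, which we list as $c^1,c^2,\ldots$. Each function $k_l(t)=\Lambda(\vp_t,c^l)+R|\dot\vp_t-B(\vp_t,c^l)|$ is integrable, and $\min_{l\le n}k_l$ decreases to $L_R^{H_\beta}(\vp,\dot\vp)$. Take $n$ large, and partition $[0,T]$ into $n$ measurable sets according to the first minimizing index. Approximating these sets by finite unions of intervals gives the step control. \fin

\begin{lem}\label{block}
Let $o\in\S$, $y\in\R^d$, $\eta>0$, and let $c$ be a control. For all sufficiently small $r>0$ and all $\tau\in(0,r]$,
\[
\liminf h\log\inf_{|x-y|\le r}\p_{x,o}\Big(\sup_{t\le\tau}|X_t-x-tB(x,c)|\le\eta\tau,\ Y_\tau=o\Big)\ge-\tau\big(\Lambda(y,c)+\eta\big).
\]
\end{lem}

\argu{Lemma \ref{block}}
Let $c=(\mu,u)$. Choose a circulation $F$ which attains $J_y(\mu)$ up to $\eta/4$. It is carried by the support of $\mu$ and by edges with $q_{ij}(y)>0$. By irreducibility, some closed walk of positive length along such edges visits $o$ and the whole support of $\mu$. Let $D$ be its set of vertices, $\mu^0$ the uniform law on $D$, and $F^0$ the circulation which counts its steps. Put $(\mu',F')=(1-s)(\mu,F)+s(\mu^0,F^0)$ and $c'=(\mu',u)$. By convexity, for small $s>0$ we have $|B(y,c')-B(y,c)|<\eta/2$ and
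\[
\Lambda':=\frac12\mu'(|u|^2)+\beta\sum_{i\ne j}\Phi\big(F'_{ij},\mu'_iq_{ij}(y)\big)<\Lambda(y,c)+\frac\eta2 .
\]
The rates $\wt q_{ij}=F'_{ij}/\mu_i'$ define an irreducible chain on $D$ with invariant law $\mu'$.

Under a new law $\wt\p$, let $Y$ be the chain with rates $\wt q_{ij}/\alpha$ started at $o$, let $\wt W$ be an independent Brownian motion, and let $X$ solve \eqref{o-1} from $x$ with $\d W=\d\wt W+h^{-1/2}u(Y)\d t$. Fix a neighbourhood of $y$ on which $q_{ij}$ is bounded away from zero whenever $\wt q_{ij}>0$. By Girsanov's theorem, $\wt\p$ is absolutely continuous with respect to $\p_{x,o}$ until $X$ leaves this neighbourhood. If it has not left by time $\tau$, the density is $\e^{Z/h}$, where
\begin{align*}
Z={}&\sqrt h\int_0^\tau\la u(Y_t),\d\wt W_t\ra+\frac12\int_0^\tau|u(Y_t)|^2\d t\\
&+h\sum_{t\le\tau,\ Y_{t-}\ne Y_t}\log\frac{\wt q_{Y_{t-}Y_t}}{q_{Y_{t-}Y_t}(X_t)}+\frac h\alpha\int_0^\tau\big(\wt q_{Y_tY_t}-q_{Y_tY_t}(X_t)\big)\d t .
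\end{align*}

We apply the ergodic theorem for finite chains under $\wt\p$. The time spent in $i$ up to time $t$ converges in probability to $t\mu_i'$, uniformly in $t\le\tau$. The number of jumps from $i$ to $j$, multiplied by $\alpha$, converges to $\tau F'_{ij}$. Also $\wt\p(Y_\tau=o)\to\mu_o'>0$. The drift of $X$ is bounded and its noise vanishes. So, with probability tending to $1$ uniformly in $|x-y|\le r$,
\[
\sup_{t\le\tau}|X_t-y|\le Cr,\qquad \sup_{t\le\tau}|X_t-x-tB(y,c')|\le Cr\tau,\qquad Z\le\tau(\Lambda'+Cr),
\]
where $C$ does not depend on the small numbers $r$ and $\tau$. Let $E$ be the intersection of this event with $\{Y_\tau=o\}$. For small $r$, $E$ is contained in the event of the lemma, and eventually
\[
\p_{x,o}(E)\ge\wt\E[\e^{-Z/h};E]\ge\tfrac12\mu_o'\,\e^{-\tau(\Lambda(y,c)+\eta)/h}.
\]
\fin

\begin{lem}\label{lower}
Under \eqref{case}, the lower bound \eqref{LB} holds with $I=I_{H_\beta}$.
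\end{lem}

\argu{Lemma \ref{lower}}
Let $a=I_{H_\beta}(\vp)<\infty$ and $\eta\in(0,1)$. Lemma \ref{select}, with $R=(a+1)/\eta$, gives a step control such that
\[
\int_0^T\Lambda(\vp_t,c_t)\,\d t\le a+\eta,\qquad\int_0^T|\dot\vp_t-B(\vp_t,c_t)|\,\d t\le\eta .
\]
By \eqref{lip}, $\int_0^T\ell_t\d t\le C_1$ for a constant $C_1\ge1$ which does not depend on $\eta$. Take $\eta$ so small that $\delta_\eta:=(T+2)\e^{C_1}\eta<\min(\delta,1)$.

Fix $o$ with $\nu_o>0$. Let $\mathbb B$ be a closed ball containing the $1$-neighbourhood of $\vp([0,T])$. For each of the finitely many values $c$ of the control, cover $\mathbb B$ by finitely many balls from Lemma \ref{block}, with radii satisfying $\omega(r)\le\eta$. For each sufficiently small $\tau$, the event of that lemma then eventually has probability at least $\exp\{-\tau(\Lambda(x,c)+3\eta)/h\}$, for all these $c$ and all $x\in\mathbb B$.

Choose a partition $(t_k)$ of $[0,T]$ into intervals of such lengths, on each of which $c_t$ is constant and $\vp$ oscillates by at most $\eta/C_1$. Call an interval \emph{successful} if the corresponding shifted event of Lemma \ref{block} occurs. If all intervals before $t_k$ are successful, then for $t\le t_k$,
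\[
|X_t-\vp_t|\le(T+2)\eta+\int_0^t\ell_s\sup_{s'\le s}|X_{s'}-\vp_{s'}|\,\d s .
\]
By Gronwall's inequality, $|X_t-\vp_t|\le\delta_\eta$ up to time $t_k$. In particular $X_{t_k}\in\mathbb B$, and $Y_{t_k}=o$. By the Markov property and \eqref{equi}, the next interval is successful with conditional probability at least
\[
\exp\Big\{-\frac1h\int_{t_k}^{t_{k+1}}\big(\Lambda(\vp_t,c_t)+\omega(\delta_\eta+\eta)+3\eta\big)\d t\Big\}.
\]
Multiplying these bounds, we see that the left side of \eqref{LB} is at least $-a-\eta-T(\omega(\delta_\eta+\eta)+3\eta)$. Let $\eta\to0$. \fin

To disprove an LDP we use Varadhan's lemma \cite[Theorem 4.3.1]{DZ}. By exponential tightness, any rate function for $X$ is good. By (A1) and \eqref{crit}, $\alpha\log\E\exp(\la p,X_t-X_s\ra/\alpha)$ is bounded for every $p$. Hence an LDP with speed $1/\alpha$ forces this quantity to converge. We shall make it oscillate by means of a lacunary law, a device which goes back to \cite{BJV,BD96}.

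\begin{lem}\label{lac}
Given $\alpha_n\to0$, states $i_n$ and a function $f:\S\to[1,\infty)$, there is a probability $\varsigma$ on $\S$, charging every state, such that
\[
\limsup_n\alpha_n\log\varsigma(i_n)=0,\qquad\liminf_n\alpha_n\log\varsigma(f>1/\alpha_n)=-\infty .
\]
\end{lem}

\argu{Lemma \ref{lac}}
Let $w_1=1$. Given $w_k$, choose $n_k\ge k$ with $\alpha_{n_k}\log w_k>-1/k$. Then choose $n_k'\ge k$ such that $f\le1/\alpha_{n_k'}$ on $\{1,\ldots,k\}\cup\{i_{n_1},\ldots,i_{n_k}\}$, and put $w_{k+1}=\min\{w_k/2,\exp(-\alpha_{n_k'}^{-2})\}$. The measure $\sum_kw_k(\delta_k+\delta_{i_{n_k}})$ has mass in $[2,4]$; let $\varsigma$ be its normalization. Then $\varsigma(i_{n_k})\ge w_k/4$ and $\varsigma(f>1/\alpha_{n_k'})\le2w_{k+1}$. \fin

\argu{Theorem \ref{thm-1}}
Assume (i), and consider a system dominated by $\Gamma$. By Lemma \ref{blocks}, $\rho(\wh Q)=0$. By Corollary \ref{cor-1}, $H$ is continuous and \eqref{equi} holds, so Lemma \ref{lower} gives the lower bound. Lemma \ref{key} and \eqref{pert} verify \eqref{super} for $\HH=H$ and $w=1$, for all $x$ and $p$. Thus $\wh I\ge I_H$, and (ii) follows. Obviously (ii) implies (iii). It remains to construct a counterexample when $\rho:=\rho(\Gamma)>0$.

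\step1 We define the system. Take $N$ from Lemma \ref{blocks} and put $f=\sum_{n\ge0}(2/\rho)^nN^n\one$. The sum is finite at each state, because the blocks are nilpotent. We have $f\ge1$, $f(1)=1$ and $Nf=\frac\rho2(f-1)$. Let $\wh f(i)$ be the maximum of $f$ over the block containing $i$, and let $\wh f=1$ outside the blocks.

Put $\kappa_0=\|\Gamma\|+\rho+1$, and fix $\tau\in(0,T)$ such that
\begin{equation}\label{gap}
\rho(T-\tau)-\kappa_0\tau>\rho T/2 .
\end{equation}
By \eqref{basic}, there are states $i(\alpha)\ge2$ with $\e^{(T-\tau)N/\alpha}\one(i(\alpha))\ge\frac12\e^{\rho(T-\tau)/\alpha}$. Let $\varsigma$ be the law given by Lemma \ref{lac} for these states and the function $\wh f$.

Let $\zeta(s)=\min\{1,(2-s)^+\}$. For $x=(x^1,x^2)\in\R^2$ and distinct $i,j\ge2$, define
\[
q_{ij}(x)=N_{ij},\qquad q_{i1}(x)=\frac\rho2,\qquad q_{1j}(x)=\varsigma(j)\Big(\zeta(x^1)+\frac{\rho}{2f(j)}\Big).
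\]
These rates are dominated by $\Gamma$ and satisfy (A2) and (A3), with $\kappa\le\kappa_0$. All states jump to $1$ at the same rate $\rho/2$, so (A4) holds by coupling.

Let $A$ be the off-diagonal part of $Q(x)$ in the region $x^1\ge2$, where it is constant, and let $v=A\one\le\kappa_0$. In that region $Q(x)+v=A$. By construction,
\[
A\ge N,\qquad Af\le\frac\rho2f .
\]
Take $b(x,i)=(R,v(i))$, $\sigma$ the identity, and $(X_0,Y_0)=(0,1)$. Then $X^1_t=Rt+\sqrt\veps W_t^1$. Let $E=\{X^1_t\ge2\text{ for all }t\in[\tau,T]\}$. Since $\veps=O(\alpha)$, we can fix $R>2/\tau$ so large that
\[
\p(E^c)\le\exp\Big(-\frac{(R\tau-2)^2}{2\veps T}\Big)\le\e^{-\kappa_0T/\alpha}.
\]

The process $Y$ is independent of $W^2$. Therefore
\[
\alpha\log\E\,\e^{(X^2_T-X^2_\tau)/\alpha}=\frac{\veps(T-\tau)}{2\alpha}+\alpha\log M,\qquad M=\E\exp\Big(\frac1\alpha\int_\tau^Tv(Y_t)\,\d t\Big).
\]
It suffices to show that $\alpha\log M$ does not converge. Given $W^1$, the process $Y$ is a Markov chain with time-dependent rates. The event $E^c$ contributes at most $1$ to $M$, so the Feynman--Kac formula gives
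\begin{equation}\label{FK}
0\le M-\E\big[\e^{(T-\tau)A/\alpha}\one(Y_\tau);E\big]\le1 .
\end{equation}

\step2 We bound $M$ from below. The event $E\cap\{X^1_t\le1\text{ for }t\le\alpha\}$ depends only on $W^1$, and its probability tends to $1$. Given a path of $W^1$ in this event, $Y$ jumps to $i(\alpha)$ before time $\alpha$, and makes no other jump before $\tau$, with probability at least $\varsigma(i(\alpha))\e^{-\kappa_0\tau/\alpha}$. By \eqref{FK}, $A\ge N$ and Lemma \ref{lac},
\[
\limsup\alpha\log M\ge\rho(T-\tau)-\kappa_0\tau .
\]

\step3 We bound $M$ from above. For $\alpha\le1$, the set $\{\wh f\le1/\alpha\}$ contains $1$, and $Y$ can leave it only by a jump from $1$. Hence $\p(\wh f(Y_\tau)>1/\alpha)\le\kappa_0\tau\alpha^{-1}\varsigma(\wh f>1/\alpha)$. Moreover, $\e^{tA}\one\le\min\{\e^{\rho t/2}f,\e^{\kappa_0t}\}$. By \eqref{FK},
\[
M\le1+\alpha^{-1}\e^{\rho T/(2\alpha)}+\kappa_0\tau\alpha^{-1}\e^{\kappa_0T/\alpha}\,\varsigma(\wh f>1/\alpha).
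\]
Lemma \ref{lac} gives $\liminf\alpha\log M\le\rho T/2$. In view of \eqref{gap}, $\alpha\log M$ has no limit, and so no LDP holds. \fin

\argu{Theorem \ref{thm-2}}
Suppose that $\bar H=H$. For each $z>H(x,p)$ there is then a supersolution which is bounded above and away from zero. By \eqref{pert}, Corollary \ref{cor-1} and Lemmas \ref{upper} and \ref{lower}, the LDP holds with rate function $I_H$.

Conversely, suppose that $H(x_0,p)<z_1<z_2<z_3<\bar H(x_0,p)$ for some $x_0$ and $p$. Let $A=Q(x_0)+V_{x_0,p}$. We shall choose first $r$ and then $\tau\le T$ small; constants $C$ depend on neither. By Girsanov's theorem,
\[
M_i:=\E_{x_0,i}\,\e^{\la p,X_\tau-x_0\ra/\alpha}=\wh\E_i\exp\Big(\frac1\alpha\int_0^\tau\big(V_{X_t,p}(Y_t)+o(1)\big)\d t\Big)\le\e^{C\tau/\alpha}.
\]
Here $o(1)$ is uniform. Under $\wh\p_i$ the jump rates are unchanged, and $X$ has the bounded drift $b+(\veps/\alpha)\sigma\sigma^*p$. Let $E=\{\sup_{t\le\tau}|X_t-x_0|<r\}$. For $\tau\le r/C$, the exponential martingale inequality gives
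\begin{equation}\label{exit}
\wh\p_i(E^c)\le2d\exp\big(-r^2/(C\tau\alpha)\big).
\end{equation}
So, for small $\tau$, the contribution of $E^c$ to $M_i$ is eventually at most $\e^{z_2\tau/\alpha}$.

Let $G$ be the Green function \eqref{green} at $z_1$. By (A4) we may put $f=G/\inf G\ge1$. Apply \eqref{pert} and \eqref{mart} with $g=f$. For small $r$, the contribution of $E$ is eventually at most $f(i)\e^{z_2\tau/\alpha}$. Hence
\begin{equation}\label{Mup}
M_i\le\min\big\{2f(i)\e^{z_2\tau/\alpha},\ \e^{C\tau/\alpha}\big\}\qquad\text{for all }i .
\end{equation}

For a lower bound, compare $\wh\p_i$ with the law under which $X$ solves the same equation, but $Y$ is an autonomous chain with generator $Q(x_0)/\alpha$. By (A3) and (A6), the density of $\wh\p_i$ with respect to this law is at least $\exp(-K_4r\mathcal N-K_3r\tau/\alpha)$ on $E$, where $\mathcal N$ is the number of jumps up to $\tau$. Under this law, the bound \eqref{exit} holds conditionally on $Y$. So $E$ eventually has conditional probability at least $1/2$. Let $A_r$ be obtained from $A$ by multiplying its off-diagonal entries by $\e^{-K_4r}$. The Feynman--Kac formula gives, eventually,
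\[
M_i\ge\tfrac12\e^{-Cr\tau/\alpha}\,\e^{\tau A_r/\alpha}\one(i).
\]
The matrix $A_r-\e^{-K_4r}A$ is diagonal and has norm at most $Cr$. Hence $\bar\lambda(A_r)\to\bar\lambda(A)>z_3$ as $r\to0$. By \eqref{basic}, for small $r$ there are states $i(\alpha)$ with $M_{i(\alpha)}\ge\e^{z_3\tau/\alpha}$ eventually.

Let $\nu$ be the law given by Lemma \ref{lac} for these states and the function $f$. Using \eqref{Mup}, we obtain
\[
\liminf\alpha\log\sum_i\nu_iM_i\le z_2\tau<z_3\tau\le\limsup\alpha\log\sum_i\nu_iM_i .
\]
So no LDP holds for the initial data $(x_0,\nu)$. \fin

In the last two theorems we use two consequences of (A5). The distance to equilibrium is nonincreasing in time, so $\|P_t^x(i,\cdot)-\pi^x\|_\var\le\theta(i)/t$. Together with Duhamel's formula and (A3), this gives $\|\pi^x-\pi^y\|_\var\le2\theta(1)/t+2K_3t|x-y|$ for all $t>0$. Thus $x\mapsto\pi^x$ is continuous, as was shown in \cite{MS}.

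\argu{Theorem \ref{thm-3}}
Corollary \ref{cor-1} and Lemma \ref{lower} show that the lower limit is at least $-\inf(\Psi+I_H)$. By exponential tightness and a finite covering, the upper limit is at most $-\inf(\Psi+\wh I)$. For the same reason, $\wh I(\vp^*)=0$ for some path $\vp^*$. We must prove that
\begin{equation}\label{goal}
\inf(\Psi+I_H)\le\inf(\Psi+\wh I).
\end{equation}
Let $\mathbb B$ be the closed ball of radius $1+C_0$ about $x_0$. By Lemma \ref{upper}, it contains all paths with $\wh I\le1$.

\step1 We find $R>0$ such that \eqref{super} holds with $\HH=H$ and $w=\theta$, for $x\in\mathbb B$ and $|p|\le R$.

Let $\tau_1$ be the hitting time of $1$ for the chain $Q(x)$, and let $u(i)=\E_i\e^{-\tau_1}$. Then $Q(x)u=u$ on $\S\setminus\{1\}$. We have $\inf_{\mathbb B}\pi_1^x>0$ and $u(i)\ge\e^{-t}(\pi_1^x-\theta(i)/t)$ for every $t>0$. So there is $u_0>0$, independent of $x\in\mathbb B$, such that $u\ge u_0$ on $\{\theta\le2c_3/c_2\}$. The function $U=\theta+c_3(1-u)/u_0$ is comparable to $\theta$, and on $\S\setminus\{1\}$,
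\[
Q(x)U\le-c_2\theta+c_3-c_3u/u_0\le-c_2\theta/2\le-2c_4U,
\]
with $c_4>0$ independent of $x\in\mathbb B$.

Choose $R$ so that $\|V_{x,p}\|\le c_4$ for $|p|\le R$, and let $A=Q(x)+V_{x,p}$. Since $P_t^x(1,1)\to\pi_1^x>0$, \eqref{basic} gives $\lambda(Q(x))\ge0$, and so $\lambda(A)\ge-c_4$. For $z>\lambda(A)$ it follows that $AU\le zU$ on $\S\setminus\{1\}$. Hence the Green function satisfies $G\le CU$. By \eqref{green}, $g=U+C'G$ satisfies $Ag\le zg$ on all of $\S$ if $C'$ is large. This $g$ is comparable to $\theta$, and \eqref{pert} completes the step.

\step2 We treat paths with $\wh I(\vp)\le a_0$, where $a_0\le1/2$ will be fixed below. Let $0<\eta\le a_0$. By Step 1 and Lemmas \ref{upper} and \ref{select}, there is a step control such that
\[
a+R\Delta\le\wh I(\vp)+\eta\le2a_0,\qquad a:=\int_0^T\!\Lambda(\vp_t,c_t)\,\d t,\quad\Delta:=\int_0^T\!|\dot\vp_t-B(\vp_t,c_t)|\,\d t .
\]
Let $\psi$ solve $\dot\psi_t=B(\psi_t,c_t)$ with $\psi_0=x_0$. By \eqref{lip} and Gronwall's inequality, $\|\psi-\vp\|_\infty\le C_1\Delta$, where $C_1=\exp\{K_1(T+\sqrt{2\gamma T})\}$. Fix $M\ge K_4C_1$ with $2\kappa K_4^2TC_1^2/M\le R/3$, and put $a_0=\min\{1/2,R/(6M)\}$. Then $M\Delta\le1$ and $Ma\le R/3$.

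Apply \eqref{Hc}, and then \eqref{ratio} with $s=M\Delta$. (If $\Delta=0$, then $\psi=\vp$ and \eqref{ratio} is not needed.) We get
\[
I_H(\psi)\le\int_0^T\Lambda(\psi_t,c_t)\,\d t\le(1+M\Delta)a+\frac{R\Delta}3\le a+\frac{2R\Delta}3 .
\]
If $\ell_0\le R/(3C_1)$, it follows that $\Psi(\psi)+I_H(\psi)\le\Psi(\vp)+\wh I(\vp)+\eta$.

\step3 If $\wh I(\vp)>a_0$, then $\|\vp-\vp^*\|_\infty\le\wh I(\vp)+2C_0$. Provided that $\ell_0\le a_0/(a_0+2C_0)$, this gives $\Psi(\vp)+\wh I(\vp)\ge\Psi(\vp^*)+\wh I(\vp^*)$. So such paths may be ignored on the right of \eqref{goal}, and Step 2 proves \eqref{goal}. \fin

\argu{Theorem \ref{thm-4}}
Here $h=\veps$ and $\gamma=1$. For (i), use Lemma \ref{upper} with $\HH=H_0$ and $g=w=1$, and Lemma \ref{lower} with $\beta=0$.

For (ii), given $x$, a bounded function $V$ on $\S$ and $M\ge1$, put $\chi=\int_0^M(1-t/M)P_t^xV\,\d t$. Then $\|\chi\|\le M\|V\|$ and $Q(x)\chi+V=M^{-1}\int_0^MP_t^xV\d t$. By (A3) and (A5),
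\begin{equation}\label{corr}
|Q(y)\chi+V-\pi^x(V)|\le\|V\|\big(\theta/M+2K_3M|x-y|\big).
\end{equation}

Take $V=V_{x,p}$, so that $\pi^x(V)=H_\infty(x,p)$, and let $z>H_\infty(x,p)$. With $s=\alpha/\veps\to0$ and $\eta\in(0,1)$, put $w=1+s\theta$ and $g=1+s(\chi+\eta\theta)$. By \eqref{corr} and (A5),
\[
\big(s^{-1}Q(y)+V_{y,p}-z\big)g\le H_\infty(x,p)-z+\eta c_3+CM|x-y|+\big(C/M+CMs-\eta c_2\big)\theta,
\]
where $C$ does not depend on $\eta$, $M$ or $s$. Choose $\eta$ small, then $M$ large, then $r$ small. Then \eqref{super} holds eventually, and Lemma \ref{upper} gives $\wh I\ge I_{H_\infty}$.

The functions $\bar b$ and $\bar a^{-1}$ are continuous. So $I_{H_\infty}$ is finite exactly on the $W^{1,2}$ paths starting at $x_0$, and it is continuous there for the $W^{1,2}$ norm. It is therefore enough to prove \eqref{LB} for $\vp\in C^1$. Let $p(t,x)$ be continuous, compactly supported, and equal to $\bar a(x)^{-1}(\dot\vp_t-\bar b(x))$ for $|x-\vp_t|\le1$. By Girsanov's theorem, pass to a law $\wt\p$ under which $X$ has drift $b+\sigma\sigma^*p$ and the jump rates are unchanged. By (A5), $\wt\E\theta(Y_t)\le\nu(\theta)+c_3/c_2$ for all $t$.

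Let $k(t,x,i)$ be bounded, and uniformly continuous in $(t,x)$ uniformly in $i$. We claim that, in $\wt\p$-probability,
\begin{equation}\label{avg}
\sup_{t\le T}\Big|\int_0^t\big\{k(t',X_{t'},Y_{t'})-\pi^{X_{t'}}\big(k(t',X_{t'},\cdot)\big)\big\}\d t'\Big|\to0 .
\end{equation}
The integrand is bounded, so it suffices to consider a fixed $t$. Divide $[0,t]$ into intervals $[t_l,t_{l+1}]$ of length $\tau$. On each of them use \eqref{corr} with $x=X_{t_l}$ and $V=k(t_l,X_{t_l},\cdot)$. The integral of $Q(X_{t'})\chi(Y_{t'})$ over the interval equals $\alpha[\chi(Y_{t_{l+1}})-\chi(Y_{t_l})]$ minus a martingale increment of variance at most $CM^2\alpha\tau$. The term $\theta/M$ contributes at most $C/M$ in total expectation. All remaining errors vanish with the oscillation of $(t',X_{t'})$ on the intervals. Letting $\veps,\alpha\to0$, then $\tau\to0$, then $M\to\infty$ proves \eqref{avg}.

Apply \eqref{avg} to the coordinates of $b+\sigma\sigma^*p$. Its average equals $\dot\vp_t$ as long as $|X_t-\vp_t|\le1$. Hence $\|X-\vp\|_\infty\to0$ in $\wt\p$-probability. Applying \eqref{avg} to $|\sigma^*p|^2$ then shows that
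\[
\veps\log\frac{\d\wt\p}{\d\p}\ \longrightarrow\ \frac12\int_0^T\big\la\bar a(\vp_t)p(t,\vp_t),p(t,\vp_t)\big\ra\,\d t=I_{H_\infty}(\vp)
\]
in $\wt\p$-probability. This implies \eqref{LB}. \fin

\argu{Example \ref{exam}}
Assertion (1) follows from Lemma \ref{blocks}(i) and the bound $\rho\le\|\cdot\|$. In (2), each $n$-element subset of $S_k$ has exactly one increasing enumeration, so $m_n\le1/n!$. On the other hand, the self-avoiding paths of length $n$ from a point of $S_k$ have total weight tending to $1$ as $k\to\infty$, and $\Gamma$ is a projection of infinite rank. In (3), a monotone path is self-avoiding, so it moves always up or always down. Both kinds of path are realized by the usual order and its reverse.

For (4), suppose first that $V_{x,p}(i)\to V_\infty$. Let $A=Q(x)+V_{x,p}$, $a=2+\sin x$ and $z>\lambda(A)$. By \eqref{green}, $aG(i+1)\le(z+4-V_{x,p}(i))G(i)$ for $i\ge2$. Since $\inf G>0$, this forces $z\ge V_\infty+a-4$. This holds for every $z>\lambda(A)$, so the inequality is in fact strict. Now take $M$ large and put $g=\min(G,M)$. Where $G\le M$, we have $Ag\le AG\le zg$. The remaining states are large, and there $Ag\le(V_{x,p}+a-4)M+3G(1)\le zM$. Thus $\bar\lambda(A)\le z$, which proves that $\bar H=H$.

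Finally, let $b=\one_E$, $x=0$, $p=13$ and $A=Q(0)+13\cdot\one_E$. The noise adds the same constant to $H$ and $\bar H$, so we omit it. The function $g(i)=\prod_{k<i}6^{1-2\cdot\one_E(k)}$ satisfies $g(1)=1$, $g\ge1$ everywhere, and $g\ge6$ on $E$. A direct computation gives $Ag\le10g$, so $\lambda(A)\le10$. Started at the left end of a very long interval of $E$, the chain stays in $E$ up to time $t$ with probability close to $\e^{-2t}$. Hence $\|\e^{tA}\|\ge\e^{11t}$, and $\bar\lambda(A)\ge11$. \fin

\end{document}
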